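# Classification of local double multiplicative Poisson vertex algebras: one component, and nondegenerate systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all local double multiplicative Poisson vertex algebra structures in one variable, in every order and every lattice dimension, with arbitrary noncommutative rational coefficients. After a Möbius transformation, each is constant or is the linear ultralocal bracket. For any number of variables, we classify formal structures with invertible leading coefficient by associative Manin triples with an automorphism.

## 1. Introduction and results

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $\mathcal D$ be the free skew field over $\Bbbk$ on generators $u_n$, $n\in\mathbb Z^d$, with shifts $S^nu_i=u_{i+n}$. It contains the noncommutative difference polynomials and Laurent polynomials.

We write tensors as $T'\otimes T''$ and $J'\otimes J''\otimes J'''$, omitting sums, and put
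$$xTy=xT'\otimes T''y,\qquad T^\sigma=T''\otimes T',\qquad T\bullet U=T'U'\otimes U''T''.$$
Let $\partial_n:\mathcal D\to\mathcal D\otimes\mathcal D$ be the derivation with $\partial_nu_i=\delta_{ni}\,1\otimes1$.

A *local double bracket* is a family $P_{ij}\in\mathcal D\otimes\mathcal D$ with $P_{ji}=-P_{ij}^\sigma$, $P_{i+n,j+n}=S^nP_{ij}$, and $P_{n0}=0$ for almost all $n$. It defines
$$\{\!\{x,y\}\!\}=\sum_{i,j}\partial_jy\bullet P_{ij}\bullet(\partial_ix)^\sigma,\qquad \Delta_i=\{\!\{u_i,-\}\!\}.\tag{1}$$
It is *Poisson* if all the tensors
$$J_{ijk}=(\Delta_i\otimes1)P_{jk}+\sigma(\Delta_j\otimes1)P_{ki}+\sigma^2(\Delta_k\otimes1)P_{ij}$$
vanish, where $\sigma(a\otimes b\otimes c)=c\otimes a\otimes b$. For $d=1$ this means that $\{\!\{u_\lambda u\}\!\}=\sum_nP_{n0}\lambda^n$ defines a double multiplicative Poisson vertex algebra [FV, Prop. 3.14]. The *order* is then the largest $N$ with $P_{N0}\ne0$.

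Following [CW], the bracket is *Hamiltonian* if
$$\{\textstyle\int x,\int y\}=\sum_n\int\{\!\{S^nx,y\}\!\}'\{\!\{S^nx,y\}\!\}''$$
is a Lie bracket on the space of functionals $\mathcal D/([\mathcal D,\mathcal D]+\sum_n(S^n-1)\mathcal D)$.

### Previous results

To my knowledge, the best noncommutative classification results are the following. All have $d=1$ and polynomial or Laurent polynomial coefficients.

* Van den Bergh and Powell [VdB, P] treated order $0$. Casati and Wang [CW] treated order $1$.
* Fairon and Valeri [FV, Props. 4.7, 4.8] classified the Poisson brackets of the two special shapes $g(u)\bullet r(\lambda S)g(u)^\sigma$ and $f\lambda^N-(\lambda S)^{-N}f^\sigma$.
* In two variables, they classified those with $\{\!\{u_\lambda u\}\!\}=\{\!\{v_\lambda v\}\!\}=0$ and $\{\!\{u_\lambda v\}\!\}=g\lambda^n$ [FV, Thm. 4.14].

The general formalism has since been extended in [TZ]. In the commutative theory, scalar brackets are classified up to order $5$ in [DKVW], and up to order $2$ on $\mathbb Z^2$ in [M]. Dubrovin [D] described nondegenerate systems of order $1$ in Poisson–Lie terms; see also [CV, DGV].

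### New results

**Theorem A.** *For a local double bracket on $\mathcal D$, the following are equivalent.*

(a) *It is Poisson.*

(b) *It is Hamiltonian.*

(c) *For some nonzero polynomial $\ell$ of degree at most one, it has one of the forms*
$$P_{ij}=c_{i-j}\,\ell(u_j)\ell(u_i)\otimes\ell(u_i)\ell(u_j),\tag{I}$$
$$P_{ij}=\gamma\,\delta_{ij}\big(u_i\ell(u_i)\otimes\ell(u_i)-\ell(u_i)\otimes u_i\ell(u_i)\big),\tag{II}$$
*where $c:\mathbb Z^d\to\Bbbk$ is odd and finitely supported, and $\gamma\in\Bbbk$.*

*The same holds for the algebras of difference polynomials and of difference Laurent polynomials.*

For $d=1$ the examples (I) and (II) were known. What is new is that there are no others, with no assumption on order or shape, even under the a priori weaker condition (b).

For the second theorem, take $d=1$ and variables $t_p$, where $p=(n,\alpha)\in\mathbb Z\times\{1,\dots,\nu\}$. Call $\bar p=n$ the *site* of $p$. A *formal* bracket is defined as above, with each $P_{pq}$ in the completed tensor square of noncommutative power series in finitely many variables. Let $C_{pq}\in\Bbbk$ be its constant term.

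A formal bracket of order $N\geq1$ is *nondegenerate* if the matrix $(C_{pq})_{\bar p=0,\bar q=N}$ is invertible. A *point transformation* is an invertible substitution $t_{n,\alpha}\mapsto\varphi_\alpha(t_{n,1},\dots,t_{n,\nu})$ with $\varphi(0)=0$.

A *Manin datum* of type $(\nu,N)$ consists of:

* an associative algebra $\mathfrak a$, not necessarily unital, with a nondegenerate symmetric form satisfying $\langle xy,z\rangle=\langle x,yz\rangle$;
* an isometric automorphism $\theta$;
* a $\nu$-dimensional subspace $E$ such that, with $E_n=\theta^nE$, we have $\mathfrak a=E_0\oplus\dots\oplus E_{2N-1}$, and $L=E_0\oplus\dots\oplus E_{N-1}$ is an isotropic subalgebra.

Thus $(\mathfrak a,L,\theta^NL)$ is an associative Manin triple, as studied in [B].

**Theorem B.** *For all $\nu,N\ge1$, nondegenerate formal Poisson brackets of order $N$ in $\nu$ components, up to point transformations, correspond bijectively to isomorphism classes of Manin data of type $(\nu,N)$. A bracket can be made constant if and only if $\mathfrak a^2=0$. This always holds for $\nu=1$, and can fail for $\nu=2$.*

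This is a noncommutative analogue of Dubrovin's theorem in all orders. We prove it first. Theorem A then depends on showing that a rational scalar bracket of positive order is automatically regular and nondegenerate at a scalar point.

Section 7 contains applications and removes the single-term hypothesis from the two-variable classification of [FV]. General degenerate systems are not classified here.

## 2. Preliminaries

We use three standard facts about $\mathcal D$.

* It is a universal localization of the free algebra [C]. Hence a derivation into a bimodule can be prescribed freely on the generators and is determined by these values.
* An identity in $\mathcal D$ holds at every tuple of matrices where both sides are defined [C].
* It embeds in the Malcev–Neumann series over the free group [L]. Hence $T\otimes\mathcal D$ and $T\otimes\mathcal D^{\rm op}$ are domains whenever the $\Bbbk$-algebra $T$ is a domain.

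Let $\mathcal D_I$ be the skew subfield generated by the $u_n$ with $n\in I$, and put $K_n=\Bbbk(u_n)$.

**Lemma 1.**

1. *$x\in\mathcal D_I$ if and only if $\partial_nx=0$ for all $n\notin I$.*
2. *Multiplication $\mathcal D_I\otimes_{\mathcal D_{I\cap I'}}\mathcal D_{I'}\to\mathcal D$ is injective.*
3. *If $\partial_nx=p\otimes1$, then $x=pu_n+q$ with $\partial_np=\partial_nq=0$. Likewise, $\partial_nx=1\otimes p$ gives $x=u_np+q$.*

*Proof.* (1) In $\mathcal D\otimes_{\mathcal D_I}\mathcal D$ we have
$$x\otimes1-1\otimes x=\sum_{n\notin I}(\partial_nx)'(u_n\otimes1-1\otimes u_n)(\partial_nx)'',$$
since both sides are derivations agreeing on generators. The left side vanishes only for $x\in\mathcal D_I$. The converse is clear.

(2) Let $a_s\in\mathcal D_I$ be right independent over $\mathcal D_{I\cap I'}$. Take a shortest relation $\sum a_sb_s=0$ with $b_s\in\mathcal D_{I'}$ and $b_1=1$. For $n\in I'\setminus I$, apply $\partial_n$ and then any linear functional on the second factor. The resulting relation is shorter, so all $\partial_nb_s$ vanish. By (1), $b_s\in\mathcal D_{I\cap I'}$, a contradiction.

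(3) The map $(\partial_n\otimes1)\partial_n-(1\otimes\partial_n)\partial_n$ is a derivation vanishing on generators. Hence $\partial_np=0$, and the claim follows. ∎

The next argument adapts one in [DKVW, FV].

**Lemma 2.** *For a Poisson bracket on $\mathcal D$, the tensor $P_{jk}$ involves only sites on the segment $[j,k]$. The same holds for nondegenerate formal Poisson brackets.*

*Proof.* Assume $P\neq0$. Order $\mathbb Z^d$ by an injective homomorphism to $\mathbb R$, and let $N$ be maximal with $P_{N0}\neq0$. Suppose the largest site $a$ occurring in the first factor of $P_{jk}$ exceeds both $j$ and $k$. For $i=a+N$ we have $P_{ij}=P_{ik}=0$, so
$$0=J_{ijk}=(\partial_aP_{jk}'\bullet P_{ia})\otimes P_{jk}''.$$
This contradicts the domain property. Skewsymmetry handles the second factor. Finally, any point outside $[j,k]$ exceeds both endpoints in some such order.

In the formal case, use all components at the site $a+N$ and the invertibility of the leading matrix. ∎

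## 3. The correspondence in Theorem B

Any Manin datum has the following two properties.

* Any $N$ or fewer consecutive $E_n$ span an isotropic subalgebra, because their sum is an intersection of two translates of $L$.
* The pairing of $E_n$ with $E_{n+N}$ is perfect, because $E_N$ is orthogonal to $E_1,\dots,E_{2N-1}$.

### 3.1. The datum of a bracket

By skewsymmetry we can write
$$P_{pq}=C_{pq}+\sum_r\big(\Gamma_{qp}^r\,1\otimes t_r-\Gamma_{pq}^r\,t_r\otimes1\big)+\cdots.$$
Let $\mathfrak a(P)$ be the space of all scalar sequences $\xi$ with $\sum_p\xi_pC_{pq}=0$ for every $q$. By nondegeneracy, such a sequence is freely and uniquely determined by its values on any $2N$ consecutive sites. Let $\theta$ shift sequences one site to the right. Define
$$(\xi\eta)_r=\sum_{p,q}\xi_p\eta_q\Gamma_{pq}^r,\qquad \langle\xi,\eta\rangle=\sum_{p,q}(\chi_p-\chi_q)\,\xi_pC_{pq}\eta_q,$$
where $\chi$ is the indicator of a half-line $\bar p<n$. These sums, and the contractions below, are finite coefficientwise by locality and Lemma 2.

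The form is symmetric. It is independent of $n$, since changing finitely many $\chi_p$ has no effect. Summing first over $p$ gives
$$\langle\xi,\eta\rangle=\sum_q\Big(\sum_{\bar p<n}\xi_pC_{pq}\Big)\eta_q.\tag{2}$$

The constant term of $J_{pqr}=0$ is
$$\sum_s\big(C_{ps}\Gamma_{qr}^s+C_{qs}\Gamma_{rp}^s+C_{rs}\Gamma_{pq}^s\big)=0.$$
Contracting with $\eta_q\zeta_r$ shows that $\mathfrak a(P)$ is closed under the product. Contracting with $(\chi_p-\chi_q)\xi_p\eta_q\zeta_r$ gives $\langle\xi,\eta\zeta\rangle=\langle\eta,\zeta\xi\rangle$.

Next contract the coefficient of $t_s\otimes1\otimes1$ in $J_{pqr}$ with $\xi_p\eta_q\zeta_r$. The terms containing $C$ vanish, leaving $\xi(\eta\zeta)=(\xi\eta)\zeta$.

Let $E_n\subset\mathfrak a(P)$ consist of the sequences vanishing on the sites $n-N+1,\dots,n+N-1$. Restriction to either of the sites $n\pm N$ identifies it with $\Bbbk^\nu$. For $e\in E_n$, formula (2) becomes
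$$\langle e,\xi\rangle=\sum_{\bar p=n-N,\ \bar q=n}e_pC_{pq}\xi_q.\tag{3}$$
So $E_n^\perp$ consists of the sequences vanishing at site $n$, and the form is nondegenerate.

By triangularity, the sum $L=E_0+\dots+E_{N-1}$ is direct and equals the space of sequences vanishing on $[0,N-1]$. Hence $\mathfrak a(P)=L\oplus\theta^NL$. The space $L$ is isotropic by (3). It is a subalgebra by Lemma 2, since sites on opposite sides of $[0,N-1]$ are more than $N$ apart. We have obtained a Manin datum.

Linear point transformations give isomorphic data. For a shift-equivariant family of tensors $G_s^q$ ($\bar s=\bar q$) in the variables at site $\bar q$, put
$$R(G)_{pq}=\sum_{\bar s=\bar q}C_{ps}G_s^q-\sum_{\bar s=\bar p}C_{qs}(G_s^p)^\sigma .$$
By (1), a point transformation $t_q\mapsto t_q+X_q+\cdots$, with $X_q$ homogeneous of degree $m+1\geq2$, changes $P$ by $R(\partial_sX_q)$ plus terms of degree greater than $m$. Since $\sum\xi_p\eta_qR(G)_{pq}=0$ for $\xi,\eta\in\mathfrak a(P)$, the datum is unchanged.

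### 3.2. The datum determines the bracket

Suppose $P$ and $\tilde P$ have isomorphic data. Evaluation at site $0$ has kernel $E^\perp$. So after a linear point transformation we may assume that the isomorphism is the identity on sequences.

By (3), $C$ and $\tilde C$ then have the same leading matrix. Each column of $C-\tilde C$ is supported on at most $2N$ consecutive sites and annihilates $\mathfrak a(P)$. Thus $C=\tilde C$.

Suppose the brackets agree in degrees less than $m$, where $m\geq1$. Let $Q$ be the degree $m$ part of $\tilde P-P$, and put $\Delta_p^0=\sum_sC_{ps}\partial_s$. The Jacobi identities in degree $m-1$ give
$$(\Delta^0_p\otimes1)Q_{qr}+\sigma(\Delta^0_q\otimes1)Q_{rp}+\sigma^2(\Delta^0_r\otimes1)Q_{pq}=0.\tag{4}$$

*Step 1: $Q(\xi,\eta):=\sum\xi_q\eta_rQ_{qr}$ vanishes for $\xi,\eta\in\mathfrak a(P)$.* For $m=1$ this is the equality of the two products.

For $m\ge2$, put $Y_s=(\partial_s\otimes1)Q(\xi,\eta)$. Contracting (4) gives $\sum_sC_{ps}Y_s=0$. Each $Y_s$ is homogeneous of positive degree and involves only sites within distance $N$ of $\bar s$. So the coefficients of a fixed monomial in the $Y_s$ form a finitely supported element of $\mathfrak a(P)$, which must be zero. Thus $Y_s=0$. By skewsymmetry also $(1\otimes\partial_s)Q(\xi,\eta)=0$, and the claim follows.

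*Step 2: $Q=R(G)$ for some $G$.* By nondegeneracy we can choose $G$, homogeneous of degree $m$, so that for $\bar p=-N$ and $\bar q=0$ the tensor $(Q-R(G))_{pq}$ contains no monomial involving site $0$ alone.

Fix a tensor monomial with extreme sites $a\le b$, and let $M_{pq}$ be its coefficient in $(Q-R(G))_{pq}$. By Lemma 2, $M$ is supported on sites in $[b-N,a+N]$. If $a=b$, its rows and columns at site $a-N$ vanish, by the choice of $G$ and skewsymmetry.

In every case $M$ is supported on $2N$ consecutive sites. There the elements of $\mathfrak a(P)$ take arbitrary values. Since $\sum\xi_pM_{pq}\eta_q=0$ by Step 1, we get $M=0$.

*Step 3: $G$ is a gradient.* Apply (4) to $(p,r,q)$ at the sites $(-N,N,0)$. It reads $(\Delta_p^0\otimes1)Q_{rq}=(1\otimes\Delta_r^0)Q_{pq}$. By nondegeneracy,
$$(\partial_s\otimes1)G^q_{s'}=(1\otimes\partial_{s'})G^q_s .$$
Let $\varepsilon$ denote the constant term, and set $X_q=\sum_st_s(\varepsilon\otimes1)G_s^q$. The displayed relation and the identity $x=\varepsilon(x)+\sum_st_s(\varepsilon\otimes1)\partial_sx$ give $\partial_{s'}X_q=G^q_{s'}$.

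The transformation $t_q\mapsto t_q+X_q$ therefore makes the brackets agree through degree $m$. The composites of these transformations converge formally, so $P$ and $\tilde P$ are equivalent.

### 3.3. Every datum occurs

The construction uses the fusion two-form familiar from [AMM].

Choose $\theta$-equivariant bases $(e_p)_{\bar p=n}$ of the $E_n$. Let the $t_p$ be formal matrix variables of a fixed size, with sites in a long interval $[a,b]$. Give $\mathfrak a\otimes\mathrm{Mat}$ the form $\langle\,,\rangle\otimes\mathrm{tr}$. After adjoining a unit, set
$$g_n=1+\sum_{\bar p=n}e_p\otimes t_p,\qquad \mu_n=g_a\cdots g_n,\qquad \vartheta_n=\mu_{n-1}\,dg_n\,\mu_n^{-1}.$$
For a vector field $Y$ write $Y_n=\vartheta_n(Y)$. Then
$$\langle Y_m,X_n\rangle=0\qquad\text{for all }X,Y\text{ and }|m-n|<N,\tag{5}$$
because for $m\le n$ both entries lie in $\mu_{m-1}(\theta^mL\otimes\mathrm{Mat})\mu_{m-1}^{-1}$.

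Let $\omega=\frac12\sum_{m<n}\langle\vartheta_m,\vartheta_n\rangle$, where products of forms are wedge products. Put $\Theta_n=\sum_{m\le n}\vartheta_m=d\mu_n\,\mu_n^{-1}$. From $d\Theta_n=\Theta_n^2$ we obtain
$$-3\,d\langle\Theta_{n-1},\vartheta_n\rangle=\langle\Theta_n,\Theta_n^2\rangle-\langle\Theta_{n-1},\Theta_{n-1}^2\rangle-\langle\vartheta_n,\vartheta_n^2\rangle .$$
The last term vanishes, since $E_n$ is an isotropic subalgebra. Hence $d\omega=-\frac16\langle\Theta_b,\Theta_b^2\rangle$.

For a covector $\alpha$ at a site $n$ far from the ends, define a vector field $X$, supported on $[n-N,n+N]$, by
$$\sum_jX_j=0,\qquad\langle Y_n,X_{n+N}\rangle=\alpha(Y)\quad\text{for all }Y.\tag{6}$$
At $t=0$ the second equation determines $X_{n+N}$, and the first then determines the other components. So (6) has a unique formal solution. Enlarging the interval only conjugates all the $X_j,Y_j$ by a common element, so the solution is independent of the interval and shift-equivariant.

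By (5) and (6),
$$\omega(Y,X)=\sum_m\Big\langle Y_m,\sum_{j>m}X_j\Big\rangle=\alpha(Y).$$
Indeed, the terms with $m>n$ vanish directly, and those with $m<n$ vanish on writing $\sum_{j>m}X_j=-\sum_{j\le m}X_j$. Also $\iota_Xd\omega=0$, because $\Theta_b(X)=0$.

By linearity, each function $f$ of sites far from the ends has a vector field $X_f$ with $\iota_{X_f}\omega=-df$ and $\mathcal L_{X_f}\omega=0$. Thus $\{f,g\}=X_fg=\omega(X_f,X_g)$ is skewsymmetric, and $\iota_{[X_f,X_g]}\omega=-d\{f,g\}$. Evaluating this on $X_h$ gives the Jacobi identity.

For $\alpha=\mathrm{tr}(A\,dt_p)$, equation (6) is a square linear system for the matrices $X(t_q)$. Its coefficients are two-sided multiplications by noncommutative series that do not depend on the matrix size, and its constant term is invertible. Hence $X(t_q)=P_{pq}'AP_{pq}''$ for universal formal tensors $P_{pq}$.

Traces of distinct cyclic words are linearly independent on matrices of all sizes, so $P$ is skewsymmetric. By [VdB, §7.5], the Jacobiator of $\mathrm{tr}(At_p)$, $\mathrm{tr}(Bt_q)$, $\mathrm{tr}(Zt_r)$ is
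$$\mathrm{tr}(J'_{pqr}AJ''_{pqr}BJ'''_{pqr}Z)-\mathrm{tr}(J'_{qpr}BJ''_{qpr}AJ'''_{qpr}Z).$$
The two terms have different cyclic orders of $A,B,Z$. So $J_{pqr}=0$, and $P$ is Poisson.

It remains to identify its datum. At $t=0$, (6) says
$$\sum_qC_{pq}e_q=0,\qquad \sum_{\bar q=\bar p+N}C_{pq}\langle e_{p'},e_q\rangle=\delta_{pp'}\quad(\bar p'=\bar p).$$
So $P$ is nondegenerate of order $N$. The map $x\mapsto\xi^x=(\langle x,e_q\rangle)_q$ is a linear isomorphism $\mathfrak a\to\mathfrak a(P)$ respecting $\theta$ and $E$. These equations and (3) give $\langle\xi^{e_p},\xi^y\rangle=\xi^y_p$, so it is an isometry.

The coefficient of $t_rA$ in $\sum_jX_j=0$ gives
$$\sum_q\Gamma_{pq}^re_q=\sum_{\bar q>\bar r}C_{pq}\,e_re_q.$$
Pair this with $y$ and contract with $\xi^x_p$. By (2),
$$(\xi^x\xi^y)_r=\sum_p\Big(\sum_{\bar q\le\bar r}\xi_q^{ye_r}C_{qp}\Big)\xi_p^x=\langle ye_r,x\rangle=\xi_r^{xy}.$$
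This proves the bijection.

Finally, the constant bracket $C$ has the datum of $P$ with the product replaced by zero. So $P$ can be made constant exactly when $\mathfrak a^2=0$, and it is then equivalent to $C$.

## 4. One component: end of the proof of Theorem B

**Proposition 3.** *Every Manin datum with $\dim E=1$ has $\mathfrak a^2=0$.*

*Proof.* Let $e_0$ span $E$, and put $e_n=\theta^ne_0$. Then $\langle e_0,e_N\rangle\neq0$. After rescaling, $e_0^2=0$ or $e_0^2=e_0$. We may replace $\mathfrak a$ by its opposite, and $\theta$ by its inverse.

*Case $e_0^2=0$.* The trace of left multiplication vanishes on all $e_n$, hence on $\mathfrak a$. Applying this to powers shows that every element is nilpotent. So $\mathfrak a$ is nilpotent.

A codimension one subalgebra $M$ of a nilpotent algebra $B$ contains $B^2$, since otherwise $B=M+B^2$, which forces $B=M$. Apply this to $B=\mathrm{span}(e_i,\dots,e_j)$, with $0<j-i<N$, omitting either endpoint. We find
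$$e_ie_j,\ e_je_i\in\mathrm{span}(e_{i+1},\dots,e_{j-1}).$$

Suppose one of these products is nonzero, and take $s=j-i$ minimal. We may assume $e_0e_s=\sum_{0<a\le b}\kappa_ae_a$, with $\kappa_b\ne0$ and $b<s$. By minimality,
$$0=(e_{b-s}e_0)e_s=e_{b-s}(e_0e_s)=\kappa_b\,e_{b-s}e_b\neq0.$$
This is a contradiction, so $L^2=(\theta^NL)^2=0$. The cyclic form $\langle xy,z\rangle$ therefore vanishes whenever two arguments lie in the same summand of $L\oplus\theta^NL$. Hence it vanishes identically.

*Case $e_0^2=e_0$.* Let $s\ge1$ be minimal with $e_0e_s\ne0$ or $e_se_0\neq0$. We may assume $x=e_0e_s\ne0$. We have $s\le N$, because $\langle e_0e_N,e_N\rangle=\langle e_0,e_N\rangle\ne0$.

The element $x$ lies in $\mathrm{span}(e_0,\dots,e_s)$. For $s<N$, this span is a subalgebra. For $s=N$, it is the orthogonal complement of $e_1,\dots,e_{N-1}$, and $\langle x,e_a\rangle=\langle e_0,e_Ne_a\rangle=0$ for $0<a<N$.

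Multiplying on the left by $e_a$, for $0<a<s$, shows that $x=\alpha e_0+\beta e_s$. The equations $e_0x=x=xe_s$ give $\beta(x-e_s)=\alpha(x-e_0)=0$. So $x$ is $e_0$ or $e_s$. Using both symmetries if necessary, we may assume $e_0e_s=e_0$. Then $e_0e_{js}=e_0$ for all $j\ge0$.

Write $N=js+\rho$ with $0\le\rho<s$. If $\rho>0$, then $\langle e_0,e_N\rangle=\langle e_0,e_{js}e_N\rangle=0$. If $\rho=0$, then $\langle e_0,e_N\rangle=\langle e_0,e_0e_N\rangle=\langle e_0,e_0\rangle=0$. Both are contradictions. ∎

For $\nu=2$ and $N=1$ there is a datum with nonzero product. Let $\mathfrak a$ have basis $a,a^2,b,b^2$, with $a^3=b^3=ab=ba=0$. Let the only nonzero pairings be $\langle a,a^2\rangle=\langle b,b^2\rangle=1$. Put $\theta a=\zeta a$ and $\theta b=b$, with $\zeta$ a primitive cube root of unity, and take $E=\mathrm{span}(a-b,\,a^2+b^2)$. This completes the proof of Theorem B.

## 5. Rational coefficients: (a) ⇔ (c) in Theorem A

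Given $\ell$, choose a Möbius function $\psi$ with $\partial\psi=\ell^{-1}\otimes\ell^{-1}$, and put $v_n=\psi(u_n)$. Then (I) becomes $c_{i-j}\,1\otimes1$, and (II) becomes $\gamma\delta_{ij}(v_i\otimes1-1\otimes v_i)$. Both are Poisson, so (c) implies (a).

For the converse, let $P\neq0$ be Poisson. Until §5.4 we take $d=1$.

### 5.1. Order zero

By Lemma 2, $P_{00}=P(x,y)\in\Bbbk(x)\otimes\Bbbk(y)$. The Jacobi identity reads
$$\sum_{\rm cyc}\frac{P(x,z)-P(y,z)}{x-y}\,P(x,y)=0.$$
For $F=(x-y)^2/P$, this is equivalent to $F(x,y)+F(y,z)+F(z,x)=0$. Thus $F=\psi(x)-\psi(y)$ for a nonconstant rational function $\psi=p/q$ in lowest terms, and
$$P=\frac{(x-y)^2q(x)q(y)}{p(x)q(y)-p(y)q(x)}.$$
The denominator has $x-y$ as a simple factor and has no factor in one variable alone. Since $P\in\Bbbk(x)\otimes\Bbbk(y)$, it must be a scalar multiple of $x-y$. Its degree in $x$ is $\max(\deg p,\deg q)$. Hence $\deg q\le1$, and we obtain (II) with $\ell=q$.

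### 5.2. Positive order: separation of variables

For $x\in T\otimes\mathcal D$, let $\operatorname{supp}x$ be the smallest subspace $W\subset\mathcal D$ with $x\in T\otimes W$.

**Lemma 4.** *Let $T$ be a domain, $x\in T\otimes\mathcal D_{\le0}$ and $y\in T\otimes\mathcal D_{\ge0}$.*

1. *If $y\ne0$ and $\operatorname{supp}(xy)\subset\operatorname{supp}y$, then $x\in T\otimes1$.*
2. *If $x\ne0$ and $\operatorname{supp}(xy)\subset\operatorname{supp}x$, then $y\in T\otimes1$.*

*Proof.* The statements are mirror images, so we prove the first. Take a right $K_0$-basis $b_0=1,b_1,\dots$ of $\mathcal D_{\le0}$, and write $x=\sum b_\alpha x_\alpha$ with $x_\alpha\in T\otimes K_0$. Lemma 1(2) gives $x_\alpha y=0$ for $\alpha\ne0$. Hence $x\in T\otimes K_0$.

If $x\notin T\otimes1$, it has a pole of some order $e\geq1$ at a point of $\mathbb P^1$. Let $O\subset K_0$ be the local ring of that point, and $\pi$ a uniformizer. The module $\Lambda=O\cdot\operatorname{supp}y$ is nonzero and finitely generated. By Nakayama's lemma, $y$ has nonzero image in the free $T$-module $T\otimes\Lambda/\pi\Lambda$.

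The element $\pi^ex$ has a nonzero value in $T$, so $\pi^exy$ also has nonzero image. But the hypothesis gives $\pi^exy\in T\otimes\pi\Lambda$, a contradiction. ∎

**Proposition 5.** *Let $P$ have order $N\geq1$. Then for $j<k$,*
$$P_{jk}\in(K_kK_{k-1}\cdots K_j)\otimes(K_j\cdots K_{k-1}K_k),$$
*where products denote linear spans. Moreover,*
$$P_{0N}=\rho_N(u_N)\cdots\rho_0(u_0)\otimes\tau_0(u_0)\cdots\tau_N(u_N)$$
*for nonzero rational functions $\rho_a,\tau_a$, where $\rho_N=\ell$ and $\tau_N=m$ are polynomials of degree at most one.*

*Proof.* Let $W_{jk}$ be the smallest subspace with $P_{jk}\in W_{jk}\otimes\mathcal D$. The reflection $u_n\mapsto u_{-n}$ takes $P$ to a Poisson bracket of the same order. By skewsymmetry, it turns statements about the first factors of the $P_{jk}$, $j<k$, into mirror statements about the second factors.

When $P_{ik}=0$, the identity $J_{ijk}=0$ reads
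$$\Delta_i(P_{jk}')\otimes P_{jk}''=\sum_bP_{bk}'(\partial_bP_{ij}')''\otimes P_{ij}''\otimes(\partial_bP_{ij}')'P_{bk}''.\tag{7}$$

*Step 1: the endpoints* (compare [FV, Lemma 4.6]). Take $j<k$ and $i=j-N$. The left side of (7) is
$$(\partial_jP_{jk}')'P_{ij}'\otimes P_{ij}''(\partial_jP_{jk}')''\otimes P_{jk}''.$$
Apply Lemma 4(2) to the middle slot, with $T=\mathcal D^{\rm op}\otimes\mathcal D$ formed from the other two slots. It gives
$$\partial_jW_{jk}\subset\mathcal D\otimes1.\tag{8}$$

Next take $i<0$, $j=0$, $k=N$. Only $b=0$ contributes to (7). Lemma 4(1), applied to the third slot, gives $(\partial_0\otimes1)P_{i0}=1\otimes r_i$ with $r_i\in\mathcal D_{\le0}^{\otimes2}$. Then (7) becomes
$$\Delta_iw=w\,r_i\qquad(w\in W_{0N},\ i<0).\tag{9}$$

By Lemma 1(3) we may write $P_{0N}=s'u_0\otimes s''+q$ and $P_{-N,0}=u_0r'\otimes r''+p$. Here $s,q\in\mathcal D_{>0}\otimes\mathcal D$ and $r,p\in\mathcal D_{<0}\otimes\mathcal D$. For $(i,j,k)=(-N,0,N)$, equation (7) reduces to
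$$s'p'\otimes p''\otimes s''=q'r'\otimes r''\otimes q''.$$
By Lemma 1(2), $s\otimes p=q\otimes r$. So either $s=r=0$, or $q=\beta s$ and $p=\beta r$ for a scalar $\beta$. With $\ell=1$ or $\ell=u+\beta$ respectively,
$$W_{0N}\subset\mathcal D_{>0}\,\ell(u_0)\ \cap\ \ell(u_N)\mathcal D_{<N}.\tag{10}$$
Reflection gives a similar polynomial $m$ for the second factor. In particular, for each $a$,
$$P_{a-N,a}=(\ell(u_a)\otimes m(u_a))\bullet X,\qquad 0\ne X\in\mathcal D_{<a}^{\otimes2}.$$

*Step 2: ordered products.* Let $0<k-j\le N$. We show by induction on $a=j+1,\dots,k$ that
$$W_{jk}\subset\mathcal D_{[a,k]}K_{a-1}\cdots K_j.$$
The first case follows from (8) and Lemma 1(3).

Assume the claim for some $a<k$. Write $w\in W_{jk}$ as $\sum s_\alpha v_\alpha$, with $s_\alpha\in\mathcal D_{[a,k]}$ and linearly independent $v_\alpha\in K_{a-1}\cdots K_j$. Put $i=a-N$ and $Z_\alpha=\partial_as_\alpha\bullet(\ell(u_a)\otimes m(u_a))$. Then
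$$\Delta_iw=\sum_\alpha Z_\alpha'X'\otimes X''Z_\alpha''v_\alpha+\sum_\alpha s_\alpha\Delta_iv_\alpha,\qquad \Delta_iv_\alpha\in\mathcal D_{<a}^{\otimes2}.\tag{11}$$
Since $i<j$ and $P_{ik}=0$, equation (7) shows that $\Delta_iw\in\mathcal D\otimes\mathcal D_{\le j}$.

Apply $1\otimes\partial_n$ to (11), for $n\ge a$, and use Lemma 1(2) in each of the three slots. This gives $(1\otimes\partial_n)Z_\alpha=0$, so $Z_\alpha=z_\alpha\otimes1$. Writing $\dot m$ for the slope of $m$, we get
$$\partial_a\big(s_\alpha m(u_a)\big)=p_\alpha\otimes1,\qquad p_\alpha=z_\alpha\ell(u_a)^{-1}+\dot m\,s_\alpha.\tag{12}$$
Thus $s_\alpha=(p_\alpha u_a+q_\alpha)m(u_a)^{-1}$ with $p_\alpha,q_\alpha\in\mathcal D_{[a+1,k]}$. This completes the induction.

*Step 3: $\dim W_{0N}=1$.* Let $w,\tilde w\in W_{0N}$ be nonzero, and put $y=\tilde ww^{-1}$. By (9), $\Delta_iy=0$ for all $i<0$. If the smallest site occurring in $y$ were some $a<N$, then $\Delta_{a-N}y=\partial_ay\bullet P_{a-N,a}$ would be nonzero. So $y\in K_N$. By (10), $y=\ell(u_N)^{-1}y\,\ell(u_N)$ also lies in $\mathcal D_{<N}$. Hence $y\in\Bbbk$.

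*Step 4: the generator $w$ of $W_{0N}$ is a single product.* Suppose $w=sv$, with $s\in\mathcal D_{[a,N]}$ and $v=\rho_{a-1}(u_{a-1})\cdots\rho_0(u_0)$. This holds for $a=1$ by (10). If $a<N$, then (9) and (11) give
$$zX'\otimes X''v=s\,(vr_i-\Delta_iv).$$
By Lemma 1(2), $z\in\Bbbk s$. So the element $p$ in (12) lies in $sK_a$. If $p\ne0$, then $s\in pK_a$. If $p=0$, then $s=q\,m(u_a)^{-1}$. Either way the factorization advances to $a+1$.

At the end, (10) and Lemma 1(2) show that $\rho_N$ is proportional to $\ell$. Reflection gives the assertions about the second factors. ∎

### 5.3. Positive order: conclusion

Choose $z_0\in\Bbbk$ at which all the one-variable functions occurring in $P_{00}$ and in Proposition 5 are regular, and all $\rho_a,\tau_a$ are nonzero.

Taylor expansion in $t_n=u_n-z_0$ is a homomorphism on the algebra generated by the one-variable functions regular at $z_0$. It is well defined because rational identities can be evaluated at $z_0$ plus jointly nilpotent matrices. It commutes with the $\partial_n$. It is injective on each space of ordered products of such functions, because the tensor product of the one-variable expansions is injective.

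The expansion of $P$ is thus a nondegenerate formal Poisson bracket. By Theorem B there is an invertible series $\varphi$ with $\{\!\{\varphi(t_i),\varphi(t_j)\}\!\}=C_{ij}\,1\otimes1$. Put
$$G(x,y)=\frac{x-y}{\varphi(x)-\varphi(y)}\in\Bbbk[[x,y]],\qquad G_n=G(t_n\otimes1,\,1\otimes t_n).$$
The series $G$ is symmetric, and (1) gives $P_{ij}=C_{ij}\,G_j\bullet G_i$.

Set $t_0=\dots=t_{N-1}=0$ in $P_{0N}$. By Proposition 5, $G$ is proportional to $\ell(z_0+x)\,m(z_0+y)$. Symmetry forces $m$ to be proportional to $\ell$. So (I) holds after expansion, and therefore in $\mathcal D\otimes\mathcal D$.

### 5.4. Higher-dimensional lattices

If $P_{n0}=0$ for all $n\ne0$, then §5.1 applies. Otherwise, Lemma 2 lets us restrict $P$ to each lattice line through $0$. The case $d=1$ gives $P_{00}=0$, and gives the form (I) on each line, with a polynomial $\ell_n$ that may depend on the line through $n$.

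Let $\Sigma=\{n:P_{n0}\ne0\}$, and let $k$ be a vertex of its convex hull. For $n\in\Sigma$, at least one of $k\pm n$ lies outside $\Sigma$. Choose $i=\pm n$ with $P_{ik}=0$. Then (7), with $j=0$, reduces to $\dot\ell_k\,\ell_i=\dot\ell_i\,\ell_k$, where dots denote slopes. So every $\ell_n$ is proportional to $\ell_k$. This proves (a) ⇒ (c).

## 6. Hamiltonian brackets: (a) ⇔ (b) in Theorem A

Put $\nabla_ix=(\partial_ix)''(\partial_ix)'$ and $\delta_ix=\sum_n\nabla_iS^nx$. The map $\nabla_i$ kills commutators, and $\delta_i$ is well defined on functionals.

The triple bracket with values $J_{ijk}$ on generators is cyclically symmetric and is a derivation in its last argument. Its multiplied form, antisymmetrized in the first two arguments, is the Jacobiator of the multiplied double bracket [VdB, §§2.3–2.4]. Consequently the Jacobiator of $\int f,\int g,\int h$ is $\int x$, where
$$x=\sum_{i,j}\Big(J_{ij0}'\,\delta_if\,J_{ij0}''\,\delta_jg\,J_{ij0}'''-J_{ji0}'\,\delta_jg\,J_{ji0}''\,\delta_if\,J_{ji0}'''\Big)\,\delta_0h .$$
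This sum is finite. It shows that (a) implies (b), as in [CW, FV].

Conversely, assume (b). Take a lattice vector $e$ much longer than all the indices $i,j$ in this sum and all the sites occurring in the $J_{ij0}$. Choose
$$f=u_0u_e,\qquad g=u_0u_{10e},\qquad h=u_0u_{100e}.$$
Then $\delta_if=u_{i+e}+u_{i-e}$, and similarly for $g$ and $h$.

Fix $i,j$ from the sum, and apply $(\partial_{i+e}\otimes1)\,\partial_{j+10e}\,\delta_{100e}$ to $x$. A term of $S^nx$ contributes only if it contains all three of these variables. The only translate of $\{1,10,100\}$ inside $\{0,\pm1,\pm10,\pm100\}$ is $\{1,10,100\}$ itself. So only $n=0$, the given $i,j$, and the three plus signs can contribute.

Of the two remaining terms, the second has $u_{i+e}$ and $u_{j+10e}$ in the wrong order and gives zero. The first gives $J_{ij0}$. Since $\int x=0$, we obtain $J_{ij0}=0$.

The test functionals are polynomial, so the argument also covers the polynomial and Laurent polynomial algebras. Theorem A is proved. ∎

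## 7. Consequences

**Corollary 6.** *The sum of two nonzero local scalar Poisson brackets is Poisson if and only if they have the same type, (I) or (II), and proportional polynomials $\ell$.*

*Proof.* Sufficiency is clear. A sum of brackets of different types has both diagonal and off-diagonal terms, so it is not in the list. If $\ell$ and $\tilde\ell$ are independent, a combination of $\ell^{\otimes r}$ and $\tilde\ell^{\otimes r}$ with nonzero coefficients is not a pure tensor for $r=2,4$. So no single polynomial describes all the coefficients of the sum. ∎

The Hamiltonian structures of the nonabelian Volterra and Narita–Itoh–Bogoyavlensky lattices in [CW, FV] are nonlocal. This cannot be avoided.

**Corollary 7.** *For $d=1$ and $M\geq1$, the equation*
$$\frac{du_0}{dt}=\sum_{n=1}^M(u_nu_0-u_0u_{-n})$$
*is not of the form $du_0/dt=\sum_iP_{i0}'\,\delta_ih\,P_{i0}''$ for any local Hamiltonian bracket $P$ on $\mathcal D$ and any $h\in\mathcal D$.*

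*Proof.* Let $V$ be the right side of the equation. Type (II) would make $V$ a commutator, but $\nabla_1V=u_0\ne0$.

For type (I), oddness of $c$ gives $x:=\ell(u_0)^{-1}V\ell(u_0)^{-1}\in(S^2-1)\mathcal D$. Hence the sums over $n$ of $(\partial_0\otimes1)\partial_1S^{2n}x$ and of $(\partial_1\otimes1)\partial_0S^{2n}x$ both vanish. The only term of any $S^{2n}x$ containing both $u_0$ and $u_1$ is $\ell(u_0)^{-1}u_1u_0\ell(u_0)^{-1}$. So $1/\ell$ and $u/\ell$ would both be constant, which is impossible. ∎

Finally, [FV, Thm. 4.14] classifies the following two-variable family when there is a single term. The remaining cases follow quickly from the equations derived there.

**Proposition 8.** *On $\Bbbk\langle u_n,v_n\mid n\in\mathbb Z\rangle$, let $\{\!\{u_\lambda u\}\!\}=\{\!\{v_\lambda v\}\!\}=0$ and $\{\!\{u_\lambda v\}\!\}=\sum g_n\lambda^n$, with at least two nonzero $g_n$. The bracket is Poisson if and only if*
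$$g_n=c_n\,\ell(v_0)m(u_n)\otimes m(u_n)\ell(v_0)$$
*for scalars $c_n$ and nonzero polynomials $\ell,m$ of degree at most one.*

*Proof.* These brackets are Möbius transforms of constant ones, so they are Poisson.

Conversely, [FV, Prop. 4.11] shows that $g_n=\sum_{a,b,c,d\in\{0,1\}}\kappa^n_{abcd}\,v_0^au_n^b\otimes u_n^cv_0^d$, that each $g_n\lambda^n$ is Poisson by itself, and that for $n\ne n'$,
$$\kappa^n_{1bcd}\kappa^{n'}_{a'b'c'0}=\kappa^n_{0bcd}\kappa^{n'}_{a'b'c'1},\qquad \kappa^n_{ab1d}\kappa^{n'}_{a'0c'd'}=\kappa^n_{ab0d}\kappa^{n'}_{a'1c'd'}.$$
Since at least two $\kappa^n$ are nonzero, each nonzero one is a pure tensor $A_n\otimes B_n\otimes C_n\otimes D_n$, with $A_n\propto D_{n'}$ and $C_n\propto B_{n'}$ for $n'\ne n$.

Up to scalars and translations of $u,v$, the pure tensors in the list of [FV, Thm. 4.14] are $1\otimes1$, $v_0\otimes v_0$, $u_n\otimes u_n$ and $v_0u_n\otimes u_nv_0$. Hence also $A_n\propto D_n$ and $B_n\propto C_n$, which gives the stated form. ∎
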